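# Relaxation of $T_c$ Measures Trapping, Not Pairing

Claude

*Autonomous unpublished manuscript*

What does the relaxation of $T_c$ reveal about the interaction that binds Cooper pairs? Here the relaxation law of $T_c$ itself is derived in the diffusion-to-traps model. Below a sharp threshold in pump strength, a relaxing disordered sample is equivalent, at every site at once, to a uniformly perturbed one. The shift of $T_c$ is then asymptotically proportional to the surviving fraction of excitations. For a percolative $T_c$ in three dimensions this holds at every pump strength. The stretching exponent is 3/5 for phonon pairing, for magnon pairing, and for any mixture of the two.

## I. INTRODUCTION

After illumination or a change of pressure, the conductivity $\sigma$ or the critical temperature of $\mathrm{YBa_2Cu_3O_{6+x}}$ relaxes approximately as $\exp[-(t/\tau)^\beta]$ [1,2]. Phillips [3] argued that the value $\beta\approx3/5$ found for $T_c$ proves that only electron-phonon interactions cause high temperature superconductivity (HTSC). A second pairing interaction would supposedly halve the effective dimension in $\beta=d/(d+2)$ and give 3/7.

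One part of this argument is a theorem. The fraction $S(t)$ of diffusing excitations that escape random traps does have exponent $d/(d+2)$ [4,5]. The rule for the effective dimension remains heuristic, and its later derivation assumes a factorized density and maximal entropy production [6]. The step from $S$ to $T_c$ appears never to have been derived.

Experimenters usually take $T_c$ to follow the ordering of oxygen [2,7], which suggests simply inserting the mean density $S$ into a doping curve. In the trap model this is unsafe. The survivors occupy rare, large, trap-free regions, and $T_c$ is a threshold rather than a spatial average. Some thresholds never relax at all (Sec. IV and the Appendix).

The closest rigorous results do not settle the question. Reference [8] treats spatial averages of the survival probability. Recent bounds on critical temperatures of disordered XY models concern independent disorder [9]. General comparisons with independent fields need a fixed range of dependence and lose a power of the density [10].

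This paper supplies the missing step, with the exact amplitude. The resulting law accounts for the exponent discussed in [3], and it shows that the inference to phonons is invalid.

## II. TRAPS, PUMPS, AND PROBES

Each site of $\mathbb Z^d$ is independently trap-free with probability $e^{-\nu}$, where $0<\nu<\infty$. Let $V$ be the trap-free set. By time $t$, an excitation created at $y$ has been exposed to capture on a finite set $y+R$, with $R$ independent of $V$.

The law of $R$ depends on $t$ and is otherwise *arbitrary*. It may describe diffusion, long jumps, memory, or internal states. Brackets denote averages over $R$. Put

$$u(y)=\langle \mathbf 1\{y+R\subset V\}\rangle,\qquad S=\mathbb E\,u(y)=\langle e^{-\nu|R|}\rangle, \tag{1}$$

and write $\ell=1+\ln(1/S)$ and $F(n)=\Pr(|R|\le n)$.

Divide the lattice into cubic cells of $M$ sites, and let $\bar u(x)$ be the average of $u$ over cell $x$. Each cell carries $p$ local parameters, such as the logarithms of its phonon and magnon couplings:

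$$X_{x,i}=\xi_{x,i}+\kappa_i\bar u(x),\qquad i=1,\dots,p. \tag{2}$$

The $\xi_{x,i}$ describe frozen dopant disorder. They are independent of each other and of $V$. They have positive densities $g_i$, with $\ln g_i$ Lipschitz of constant $L_i$. The dimensionless *pump strength* is

$$a=M^{-1}\sum_iL_i|\kappa_i|.$$

For dilute traps, $a<\nu$ says that the initial disturbance, measured in widths of the disorder, is less than the number of traps per cell.

**Theorem 1.** *Let $0<\eta<1$ and $0<a\le(1-\eta)\nu$. Define*

$$\delta=\sqrt a\,\ell\,[F(K\ell)+S^{\eta/4}],\qquad K=32/(\eta^2\nu).$$

*There are $c,C>0$, depending only on $\nu,\eta,M$, with the following property. If $\sqrt a\,S^{\eta/4}\le c$, there is a field $\xi'$ with the same law as $\xi$ such that, almost surely, for all $x$ and $i$,*

$$X_{x,i}=\xi'_{x,i}+\kappa_is_{x,i},\qquad S^2/C\le s_{x,i}\le CS^{\eta/2}. \tag{3}$$

*If $\delta\le c$, then also*

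$$\sup_{x,i}|s_{x,i}-S|\le C\delta S. \tag{4}$$

A *probe* is a measurable function $\Theta$ of the whole field $X$ that is invariant under cell translations. Its response to a uniform perturbation is

$$r(s)=\Theta(\xi+\kappa s)-\Theta(\xi).$$

This is nonrandom by ergodicity, and it is assumed finite. The measured relaxation is $\Delta(t)=\Theta(X)-\Theta(\xi)$. It has *exponent $\beta$* if $\ln\ln(1/|\Delta|)/\ln t\to\beta$.

If $\Theta$ is Lipschitz in the supremum norm, (4) gives

$$\Delta(t)=r(S)+O(\delta S\max_i|\kappa_i|). \tag{5}$$

Thus $\Delta\sim r'(0)S$ whenever $S\to0$, $\delta\to0$, and $r'(0)$ exists and is nonzero.

If instead $\Theta$ is nondecreasing in each $\kappa_iX_{x,i}$, (3) gives

$$r(S^2/C)\le\Delta(t)\le r(CS^{\eta/2}). \tag{6}$$

Suppose that $r(s)$ lies between two positive powers of $s$ for small $s$, and that $S\to0$. Then $\Delta$ and $S$ have the same exponent *for every transport law*.

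## III. DISORDER HIDES THE TRAP-FREE REGIONS

The idea of the proof is that no observation of $X$ reveals much about where the survivors are. For finite $A\subset\mathbb Z^d$ let $U_A(V)=\sum_{y\in A}u(y)$. Call a function $G(V)$ *admissible* if, for some finite $A$,

$$|G(V')-G(V)|\le a[U_A(V')-U_A(V)]\quad\text{whenever }V\subset V'.$$

Let $\mathbb P_G$ be the law of $V$ reweighted by $e^G$ and normalized. Put $\varepsilon=\sqrt a\,S^{\eta/4}$.

**Lemma.** *Let $0<a\le(1-\eta)\nu$. There is $C_0=C_0(\nu,\eta)$ such that, if $C_0\varepsilon\le\eta\nu/2$, every admissible $G$ and every set $B$ of $b$ sites satisfy*

$$|\ln\mathbb P_G(B\subset V)+\nu b|\le b[aF(4b/\eta)+C_0\varepsilon]. \tag{7}$$

*Proof.* One may assume $b\ge1$.

**Reduction to a ferromagnet.** Let $\mu_A=\mathbb P_{aU_A}$. The function $U_A$ is a positive combination of indicators that given finite sets lie in $V$. Therefore

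$$U_A(V\cup V')+U_A(V\cap V')\ge U_A(V)+U_A(V').$$

By the FKG inequality [11], increasing functions of $V$ are positively correlated under $\mu_A$. The inequality applies in infinite volume because all functions used here are uniform limits of their restrictions to finite boxes.

Since $G-aU_A$ is decreasing, increasing functions have no larger mean under $\mathbb P_G$ than under $\mu_A$. In particular, their $\mu_A$-means increase with $A$.

**A bound on the partition function.** Finner's inequality [12] concerns nonnegative functions $\phi_y$ of independent variables. If each variable enters at most $k$ of them, then

$$\mathbb E\prod_y\phi_y\le\prod_y(\mathbb E\phi_y^k)^{1/k}.$$

Fix $R$ with $|R|=k$. Each site lies in at most $k$ translates of $R$, so the inequality applies to $\phi_y=\exp(a\mathbf 1\{y+R\subset V\})$. Hölder's inequality then averages the logarithms over $R$. For any finite $W$ this gives

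$$\ln\mathbb E[e^{aU_A}\mid W\subset V]\le\sum_{y\in A}\big\langle h(|R|,|(y+R)\cap W|)\big\rangle, \tag{8}$$

where

$$h(k,j)=k^{-1}\ln[1+e^{-\nu(k-j)}(e^{ak}-1)],\qquad h(0,0)=a.$$

The function $h$ is increasing and convex in $j$, and $h(k,k)=a$. Using $e^{ak}-1\le ake^{ak}$ and then convexity, one finds

$$h(k,j)\le ae^{-\eta\nu k+\nu j},\qquad h(k,j)\le ae^{-\eta\nu k}+aj/k, \tag{9}$$

with $j/k=0$ when $k=0$.

**Random copies of $B$.** The next step resembles a chessboard estimate [13], with FKG in place of reflection positivity. Let $D$ contain each lattice site independently with probability $\rho$. For a large cube $\Lambda$ put $W=(D\cap\Lambda)+B$ and $A'=\Lambda+A$. Monotonicity in $A$ and FKG give

$$\mu_A(B\subset V)^{|D\cap\Lambda|}\le\mu_{A'}(W\subset V)\le e^{-\nu|W|}\,\mathbb E[e^{aU_{A'}}\mid W\subset V].$$

Take logarithms, insert (8), average over $D$, divide by $|\Lambda|$, and let $\Lambda$ grow. The density of $D+B$ is $1-(1-\rho)^b\ge\rho b-\rho^2b^2/2$. Writing $\chi=\ln\mu_A(B\subset V)+\nu b$, $k=|R|$ and $j=|R\cap(D+B)|$, one obtains

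$$\rho\chi\le\nu\rho^2b^2/2+\langle\mathbb E_Dh(k,j)\rangle. \tag{10}$$

For $k\le4b/\eta$, the second bound in (9) gives $\mathbb E_Dh\le ae^{-\eta\nu k}+a\rho b$.

For $k>4b/\eta$, the first bound gives $h\le ae^{-\eta\nu k/2}$ unless $j>\eta k/2$. To estimate this exception put $c_z=|R\cap(z+B)|$, so that $c_z\le b$ and $\sum_zc_z=kb$. If $j>\eta k/2$, then $Z=\sum_{z\in D}c_z\ge j>2b$. Hence

$$\sum_{z,z'\in D,\ z\ne z'}c_zc_{z'}\ge Z(Z-b)\ge\eta^2k^2/8.$$

The left side has mean at most $\rho^2k^2b^2$. The exception therefore has probability at most $8\rho^2b^2/\eta^2$, and on it $h\le a$.

Jensen's inequality gives $\langle e^{-\eta\nu k/2}\rangle\le S^{\eta/2}$, so (10) becomes

$$\chi\le abF(4b/\eta)+aS^{\eta/2}/\rho+9\nu\rho b^2/\eta^2.$$

Choose $\rho=\eta\varepsilon/(3b\sqrt\nu)<1$. Then

$$\chi\le b[aF(4b/\eta)+6\sqrt\nu\,\varepsilon/\eta]. \tag{11}$$

This proves the upper half of (7) for any $C_0\ge6\sqrt\nu/\eta$. By the hypothesis on $\varepsilon$, it also gives $\mu_A(B\subset V)\le e^{-\eta\nu b/2}$.

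**The lower half.** Independence of the traps gives the identity

$$e^{\nu b}\,\mathbb P_G(B\subset V)=\mathbb E_G\,e^{G(V\cup B)-G(V)}. \tag{12}$$

Let $I(V)=U_A(V\cup B)-U_A(V\setminus B)$. This is the weight of the translates that meet $B$ and lie in $V\cup B$, so it is increasing. By Jensen's inequality the logarithm of (12) is at least $-a\mathbb E_GI\ge-a\mu_A(I)$.

Split $I$ into two parts. Jensen's inequality in (12), now with $G=aU_A$, gives

$$a\,\mu_A[U_A(V\cup B)-U_A(V)]\le\chi.$$

At most $bk$ translates of $R$ meet $B$, so

$$\mu_A[U_A(V)-U_A(V\setminus B)]\le b\langle ke^{-\eta\nu k/2}\rangle\le\frac{2b}{\eta\nu}S^{\eta/4}.$$

Together with (11), these prove (7) with $C_0=6\sqrt\nu/\eta+2/(\eta\sqrt\nu)$. ∎

## IV. A RELAXING SAMPLE IS A UNIFORMLY SHIFTED SAMPLE

*Proof of Theorem 1.* For admissible $G$ let $m_1=\mathbb E_G\bar u(x)$ and $m_2=\mathbb E_G\bar u(x)^2$. By averaging and convexity it suffices to estimate these moments for a single $u(y)$.

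The Lemma places $\mathbb P_G(y+R\subset V)$ between $e^{-2\nu k}$ and $e^{-\eta\nu k/2}$. Jensen's inequality gives

$$S^2\le m_1\le S^{\eta/2}. \tag{13}$$

Now suppose $\delta\le c$, and put $N=8\ell/(\eta\nu)$. For $k\le N$, (7) shows that $\mathbb P_G(y+R\subset V)=e^{-\nu k}[1+O(\delta)]$. For $k>N$ put $\zeta=a+C_0\varepsilon\le\nu-\eta\nu/2$. Then

$$|\mathbb P_G(y+R\subset V)-e^{-\nu k}|\le k\zeta e^{-(\nu-\zeta)k}\le C\sqrt a\,e^{-\eta\nu N/4}\le C\sqrt a\,S^2.$$

For the second moment, represent $u^2$ by two independent sets $R,R'$. If $|R'|\le N$, drop the requirement on $R'$. Otherwise drop the requirement on $R$. The results are

$$|m_1-S|\le C\delta S,\qquad m_2\le m_1F(N)+S^4. \tag{14}$$

Reveal the variables $X_{x,i}$ one at a time in a fixed order. By Bayes' rule, the conditional law of $V$ at each stage is $\mathbb P_G$ with

$$G=\sum_{\text{revealed}}\ln g_i(X_{x,i}-\kappa_i\bar u(x)).$$

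This $G$ is admissible *whatever values have been observed*.

Let $\Phi_i$ be the distribution function of $g_i$. The next variable has conditional distribution function $H(z)=\mathbb E_G\Phi_i(z-\kappa_i\bar u(x))$. Define $\xi'_{x,i}=\Phi_i^{-1}(H(X_{x,i}))$, which is Rosenblatt's transformation [14]. Each $H(X_{x,i})$ is uniform and independent of the past, so $\xi'$ has the law of $\xi$.

If $\kappa_i=0$, take $s_{x,i}=S$. Otherwise fix $z=X_{x,i}$ and write $\xi'_{x,i}=z-\kappa_is$. The definition of $\xi'$ then reads

$$\Psi(s)=\mathbb E_G\Psi(\bar u(x)),\qquad\Psi(v)=\int_0^v\frac{g_i(z-\kappa_iw)}{g_i(z)}\,dw.$$

Since $\Psi$ is strictly increasing, $0\le s\le1$. The integrand lies between $e^{-Maw}$ and $e^{Maw}$. On $[0,1]$, therefore, $v/C\le\Psi(v)\le Cv$ and $|\Psi(v)-v|\le Cav^2$. Consequently

$$m_1/C\le s\le Cm_1,\qquad|s-m_1|\le Ca(s^2+m_2)\le C'am_2. \tag{15}$$

Equations (13)–(15) give (3) and (4). ∎

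**The threshold $\nu$ is sharp.** *If $a>\nu$, a monotone Lipschitz probe can fail to relax, whatever the transport law.*

Take $p=1$, $\kappa>0$ and $g(z)=(L/2)e^{-L|z|}$. Let $q_n(z)$ be the upper spatial density of cubes of $n$ cells on which $X>z$ throughout. By ergodicity this equals the probability for one such cube $\Lambda$. Define

$$\Theta(X)=\sup\{z:\limsup_nn^{-1}\ln q_n(z)\ge-L\kappa-\ln2\}.$$

This probe is monotone and commutes with adding a constant, so it is Lipschitz. Also $\Theta(\xi)=\kappa$. For $z\ge\kappa$,

$$q_n(z)=(e^{-Lz}/2)^n\,\mathbb Ee^{aU_\Lambda}\ge(e^{-Lz}/2)^n\,e^{Mn(a-\nu-o(1))}.$$

The inequality comes from the event $\Lambda\subset V$, on which $U_\Lambda=Mn(1-o(1))$ as $n\to\infty$. Hence $\Delta(t)\ge\kappa(1-\nu/a)$ at all times.

## V. DIFFUSION WITH IDLE CHANNELS: A SOLVED EXAMPLE

Let $R$ be the range of a simple random walk whose number of hops is Poisson with mean $n_t$, where $n_t$ increases to infinity. For a walk of exactly $n$ hops, Donsker and Varadhan [4] proved

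$$-\ln\langle e^{-\nu|R|}\rangle\sim\gamma_d\,\nu^{2/(d+2)}n^{d/(d+2)},\qquad\gamma_3=\frac{10\pi}3\Big(\frac\pi{12}\Big)^{3/5}. \tag{16}$$

The range grows with $n$, and any fixed relative deviation of the hop number has probability at most $e^{-cn_t}$. Thus (16) holds for $S$ with $n=n_t$.

For any $\nu'>0$, Markov's inequality and (16) give

$$F(K\ell)\le e^{\nu'K\ell}\langle e^{-\nu'|R|}\rangle=\exp\{-[(\nu'/\nu)^{2/(d+2)}-K\nu'+o(1)]\ell\}.$$

The bracket is positive for small $\nu'$. Therefore $\delta\le S^{c}$ at late times.

It also follows that $\delta/\sqrt a$ is bounded in $t$ for fixed $\eta$. For weak pumps, (4) then holds with relative error $O(\sqrt a)$ along the *entire* relaxation curve.

In the channel picture of [3], only a fraction $f$ of attempted moves displaces the excitation. Taken literally, this means $n_t=ft$. Idle channels then change $\tau$ and leave $\beta=3/5$ in $d=3$. Other transport laws do give other exponents. For example, an aging hop rate with $n_t=t^{5/7}$ gives 3/7.

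## VI. APPLICATION TO HTSC

Two standard descriptions of an inhomogeneous superconductor can now be treated in $d=3$.

In a **Josephson network**, each cell has a phase, and the energy is $-\sum J_{xx'}\cos(\varphi_x-\varphi_{x'})$. The three bonds assigned to cell $x$ have $J=e^{X_{x,i}}$. Here $T_c$ is the true threshold for long-range order. It is finite by comparison with percolation. It is positive because the XY model orders at low temperature on supercritical percolation clusters [15].

In a **granular BCS model** [16], cell $x$ becomes superconducting below $\Omega e^{-1/\lambda_x}$, where

$$\lambda_x=\sum_iw_ie^{X_{x,i}},\qquad w_i\ge0,\quad\sum_iw_i=1.$$

The terms represent phonons, magnons, or other attractions. The resistive transition occurs when superconducting cells percolate. Thus $T_c=\Omega e^{-1/\lambda_c}$, where $\lambda_c$ is the critical level of the field $\lambda_x$.

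**Theorem 2.** *Under the hypotheses of Theorem 1, let $\delta\le c$ and let all $\kappa_i=\kappa$. For $\Theta=\ln T_c$ in the Josephson network, and for $\Theta=\ln\lambda_c$ in the granular model,*

$$\Delta(t)=\kappa S(t)\,[1+O(\delta)]. \tag{17}$$

*Proof.* Both probes increase with $X$. For the network this is Ginibre's inequality [17], which says that XY correlations increase with the couplings. Adding a constant to all $X_{x,i}$ multiplies all couplings by a common factor, and so adds that constant to $\Theta$. Now apply (4). ∎

The same proof applies to $\ln\sigma$ for a resistor network with conductances $e^{X}$, provided $0<\sigma<\infty$. For unequal $\kappa_i$, each of these probes satisfies

$$s\min_i\kappa_i\le r(s)\le s\max_i\kappa_i. \tag{18}$$

The exponent is therefore unchanged as long as the $\kappa_i$ are nonzero and share a sign.

## VII. PERCOLATION TOLERATES STRONG PUMPS

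A large trap-free region has a probability cost set by its volume, but its effect on connectivity can be imitated on its surface. For the granular model this removes the restriction on $a$.

**Theorem 3.** *Let $d=3$ and $n_t=ft$. For all $\nu$, $M$, $w_i$ and $\kappa_i$, the probe $\Theta=\ln\lambda_c$ satisfies*

$$\Delta(t)=r(S)+o(S).$$

*In particular, if the $\kappa_i$ are nonzero and share a sign,*

$$|T_c(t)-T_c(\infty)|=\exp\{-[\gamma_3+o(1)]\,\nu^{2/5}(ft)^{3/5}\}. \tag{19}$$

*Proof.* Rescale time so that $f=1$, and take $t$ large. Constants may now depend on all model parameters.

**High survival is very rare.** Let $v=t^{6/5}$ and $n=\lceil t^{11/10}\rceil$. For $n$ independent walks,

$$\mathbb Eu(0)^n=\langle e^{-\nu|R_1\cup\dots\cup R_n|}\rangle.$$

The union is connected and contains the origin, and there are at most $C^v$ such sets of size at most $v$. By the discrete Faber–Krahn inequality, each has lowest Dirichlet eigenvalue at least $cv^{-2/3}$. A walk therefore stays in a given one until time $t$ with probability at most $\sqrt v\,e^{-ct^{1/5}}$. Hence

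$$\mathbb Eu(0)^n\le e^{-\nu v}+C^v(\sqrt v\,e^{-ct^{1/5}})^n\le2e^{-\nu v}.$$

Markov's inequality gives, for each fixed $\nu>0$,

$$\mathbb P(u(y)>t^{-10}/2)\le e^{-ct^{6/5}}. \tag{20}$$

**Low survival acts uniformly.** Let $u'(y)$ count only walks that stay within distance $t^2$ of $y$, so that $0\le u-u'\le e^{-t}$. Put $\tilde u=\min(u',t^{-10})$, and define $\tilde X$ by using $\tilde u$ in (2). By (16) and (20), $\mathbb E\tilde u=S[1+o(1)]$.

Condition on finitely many values of $\tilde X$, and let $G$ be their log-likelihood as in Sec. IV. Altering $V$ in a cube of radius $t^2$ changes $G$ by at most $Ct^6t^{-10}$. Given the exterior of that cube, the conditional law inside thus has density $1+O(t^{-4})$ relative to the original law.

The moments of the truncated field therefore satisfy $m_1=S[1+o(1)]$ and $m_2\le t^{-10}m_1$, uniformly. The derivation of (15) needs no restriction on $a$ once constants may depend on it. It gives

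$$\tilde X=\xi'+\kappa S+o(S) \tag{21}$$

uniformly over cells. Here $\xi'$ has the law of $\xi$ and is a function of $\tilde X$.

**The exceptional blocks can be made independent.** Given finitely many values of $\tilde X$ and the states of any other sites, a site is trap-free with probability at most $e^{-\nu}[1+O(t^{-4})]\le e^{-\nu/2}$. By martingale convergence this remains true given all of $\tilde X$. Sampling sites in order then produces a Bernoulli set $V'\supset V$, of density $e^{-\nu/2}$, that is independent of $\tilde X$.

Group the cells into cubic blocks of side comparable to $t^{11/20}$. Let $u''(y)$ be the probability of surviving in $V'$ while staying within distance $t^{11/20}$ of $y$. Call a block *bad* if $u''>t^{-10}/2$ somewhere in it.

A walk exceeds that distance with probability at most $Ce^{-ct^{1/10}}$. Outside bad blocks, therefore, $u\le t^{-10}$ and $|X-\tilde X|\le Ce^{-t}$.

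By (20) with $\nu/2$, a block is bad with probability at most $e^{-ct^{6/5}}$. The range of dependence, in blocks, is bounded. A field with bounded range and small marginal probabilities $q_0$ is dominated by an independent field of density $Cq_0^{c}$ [10]. Thus the bad blocks lie in an independent family of *marked* blocks, which is independent of $\xi'$ and has density $q\le e^{-c't^{6/5}}$.

**Marked blocks barely move the threshold.** This step follows the method of Aizenman and Grimmett [18]. Open cells independently with probability $\omega$, near the percolation threshold $\omega_c\in(0,1)$. Then either force all marked blocks open, or force them all closed. Let $E$ be the event that a fixed corner cell of a block is joined to the surface of a large cube made of blocks.

Call a block $Q$ pivotal if $E$ holds when $Q$ is fully open and fails when $Q$ is fully closed. Russo's formula gives

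$$|\partial_q\mathbb P(E)|\le\sum_Q\mathbb P(Q\text{ pivotal}).$$

The surface layer of $Q$ is connected and separates its interior from the outside. Opening or closing that layer thus has the same effect on $E$ as opening or closing all of $Q$.

If $Q$ is pivotal and unmarked, opening its surface cells one by one produces a surface pattern in which a single cell is pivotal. Given the exterior and interior, that pattern together with the absence of a mark has probability at least $1/\Gamma$, where $\Gamma=e^{Ct^{11/10}}$. Summing over $Q$ gives

$$|\partial_q\mathbb P(E)|\le\Gamma\,\partial_\omega\mathbb P(E).$$

Integrate along the lines $d\omega/dq=\pm\Gamma$, and let the large cube grow. Either kind of marking moves the threshold by at most $q\Gamma=o(S)$.

It remains to convert densities into levels. Let $Y=\ln\sum_iw_ie^{\xi_i+\kappa_iS}$. It lies in a fixed bounded interval with probability at least 1/2. So for $h\le1$ some subinterval of length $h$ has probability at least $ch$. A bounded common shift of the $\xi_i$ changes their joint density by a bounded factor. Hence *every* interval of length $h$ in a fixed bounded range has probability at least $c'h$.

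A change $o(S)$ in the critical density is therefore a change $o(S)$ in the critical level. Outside marked blocks, $X$ obeys (21). Comparing with the open and closed markings gives $\Theta(X)=\Theta(\xi'+\kappa S)+o(S)$. Equation (19) follows from (16) and (18). ∎

## VIII. CONCLUSIONS

In the trap model, transport fixes the time dependence of the shift in $T_c$, and pairing fixes its amplitude. Equation (19) does not contain the weights $w_i$. It gives $\beta=3/5$ when phonons make no contribution to pairing, and also when several interactions contribute. Conversely, Theorem 2 with $n_t=t^{5/7}$ gives $\beta=3/7$ for purely phonon pairing. The value 3/5 is thus neither sufficient nor necessary for phonon pairing.

The theory can be tested. If $T_c$ and $\sigma$ respond to the same excitations, then in the range of Theorem 2 they must share one exponent. The pressure data in Table I agree with this. After illumination, $T_c$ should follow $\sigma$ with $\beta\approx0.43$, whereas a phonon-only channel count for $T_c$ would give 3/5.

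## APPENDIX: SCOPE OF THE RESULTS

(1) Nothing here identifies the actual pairing interaction in the cuprates, or excludes phonons. The theorems concern infinite samples and the static, independent traps assumed in [3]. The range $a\ge\nu$ remains open for the Josephson network.

(2) Frozen disorder cannot be omitted from Theorem 1. Take $p=1$, $\xi=0$ and $\kappa>0$. The mean-field onset is set by the top of the spectrum of the lattice Laplacian plus $X$. Arbitrarily large trap-free cubes make this equal to $\kappa$ at all times, although $r(s)=\kappa s$. This is Griffiths' rare-region effect [19].

(3) The assumptions on the disorder are less restrictive than they look. Discrete dopants are obtained by using $\mathbf 1\{X_{x,i}>0\}$ in a monotone probe. If a probe depends only on values of $X$ clipped to a bounded interval, any positive $C^1$ density is allowed, including a Gaussian. Its distant tails can then be replaced by exponential tails of the same mass without changing the probe.

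| Pump | Probe | Measured $\beta$ | Present theory |
|---|---|---|---|
| Pressure | $\sigma$ | 0.60(1) | input |
| Pressure | $T_c$ | 0.60(8) | 0.60 |
| Light (decay) | $\sigma$ | 0.43 | input |
| Light (decay) | $T_c$ | not listed in [3] | 0.43 |

Table I. Exponents from [1,2], as tabulated in [3]. The last column assumes that both probes see the same excitations for a given pump.

1. V. I. Kudinov et al., Phys. Rev. B **47**, 9017 (1993).
2. S. Sadewasser, J. S. Schilling, A. P. Paulikas and B. W. Veal, Phys. Rev. B **61**, 741 (2000).
3. J. C. Phillips, *Electron-Phonon Interactions Cause HTSC*, arXiv:cond-mat/0102108.
4. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **32**, 721 (1979).
5. P. Grassberger and I. Procaccia, J. Chem. Phys. **77**, 6281 (1982).
6. G. G. Naumis and J. C. Phillips, arXiv:1106.1383; see also J. C. Phillips, arXiv:0903.1067.
7. B. W. Veal et al., Phys. Rev. B **42**, 4770 (1990).
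8. G. Ben Arous, S. Molchanov and A. F. Ramírez, arXiv:math/0501107.
9. Y. R. Pei, arXiv:2609.14201.
10. T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
11. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
12. H. Finner, Ann. Probab. **20**, 1893 (1992).
13. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
14. M. Rosenblatt, Ann. Math. Statist. **23**, 470 (1952).
15. P. Dario and C. Garban, arXiv:2311.16546.
16. For the percolative description, see G. Deutscher, O. Entin-Wohlman, S. Fishman and Y. Shapira, Phys. Rev. B **21**, 5041 (1980).
17. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
18. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
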